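\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\title{Symmetries which make every marginal of a convex body Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an isotropic convex body is invariant under a compact
connected simple Lie group of rank $r$, acting in any representation
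without fixed vectors. We prove that \emph{every} marginal of
dimension $k\le r^{2/3}$ is within $Ck^{3/4}/\sqrt r$ of Gaussian in
the quadratic Wasserstein distance. This is optimal, and it holds in
total variation up to a factor $\sqrt{\log r}$. We also determine
which irreducible groups, connected or finite, force all
$1$-dimensional marginals to be nearly Gaussian.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

Let $X$ be uniformly distributed in a convex body $K\subset\R^n$,
normalized to have mean zero and identity covariance. The marginals of
$K$ are the laws of the orthogonal projections of $X$ onto subspaces.

Klartag's central limit theorem \cite{Klartag,Klartag2} says that most
marginals of dimension at most a small power of $n$ are nearly
Gaussian. The concentration estimates behind that theorem are now
known in optimal form. The variance of quadratic forms was bounded in
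\cite{CK,Letwin}, the Kannan--Lov\'asz--Simonovits conjecture was
proved in \cite{BKL,SZ,BK}, and optimal rates for typical
$1$-dimensional marginals were found in \cite{Hu,Klartag3}.

A theorem about most subspaces says nothing about a given one. E.\ and
M.\ Meckes \cite{MM} and M.\ Meckes \cite{Meckes} proposed to read off
Gaussian marginals from the symmetries of $K$, and did so for
unconditional bodies and for the simplex. In both cases some subspaces
must be excluded, as the coordinate marginals of the cube show. For
the Euclidean ball, on the other hand, all marginals of dimension
$o(n)$ are nearly Gaussian \cite{DF}. This suggests two questions.
Which groups force \emph{all} marginals of \emph{all} invariant bodies
to be nearly Gaussian? And up to which dimension do they do so?

We answer the second question, in terms of the rank, for connected
semisimple groups. The critical dimension is the $2/3$ power of the
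rank, and the bound does not depend on the representation, on $n$, on
the body or on the subspace. Earlier results about prescribed
marginals under continuous symmetry concern particular distributions,
such as the sphere \cite{DF}, Haar measure \cite{CM} and Wishart
matrices \cite{BDER,JL}. It turns out that Wishart matrices are the
worst case. We answer the first question for irreducible groups which
are connected or finite. A connected group has the property exactly
when its dimension is large. A finite group fails to have it exactly
when it permutes $O(n)$ subspaces of bounded dimension, as the groups
of the cube and the simplex do.

As in the infinitesimal form of Stein's method \cite{CM}, we perturb
$X$ by small symmetries. That method needs a linear regression
condition, which fails in a general representation. Our main idea is
to apply the perturbation only at the \emph{worst} marginal, where
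maximality takes the place of the regression condition. If the worst
marginal has a large orbit, there are many directions in which to
perturb it. If it has a small orbit, its stabilizer is large and
Schur's lemma supplies perturbations with orthogonal ranges. The
exponent $2/3$ comes from balancing these two cases.

\medskip

The results are stated and discussed in Section \ref{S:results}.
Section \ref{S:tools} contains the analytic tools, including the
maximum principle just described. Section \ref{S:proofs} contains the
group theory, the proofs of the theorems and some closing remarks.

\subsection*{Notation and terminology}

A random vector is \emph{isotropic} if it has mean zero and identity
covariance, and \emph{log-concave} if it has a log-concave density.
Marginals and conditional laws of log-concave vectors are log-concave,
the former by the Pr\'ekopa--Leindler theorem. The letter $Z$ denotes
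a standard Gaussian vector of the appropriate dimension, and $\Ent(V)$
is the relative entropy of a random vector $V$ with respect to $Z$. We
write $d_p(V,V')=\inf(\E|V-V'|^p)^{1/p}$ for the Wasserstein distance,
the infimum being over couplings, and $d_{TV}$ for the $L_1$ distance
between densities. For matrices, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$
are the Hilbert--Schmidt norm and inner product.

Throughout, $G$ is a closed subgroup of $O(n)$, $n\ge2$, with Lie
algebra $\g$ and Haar probability measure $\nu$. We call $X$
\emph{$G$-invariant} if $gX$ has the law of $X$ for all $g\in G$.
Irreducibility is over $\R$ unless stated otherwise. The letters $c,C$
stand for positive absolute constants whose values may change.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of the main results}\label{S:results}

Let $\Theta$ be an arbitrary $n\times k$ matrix with orthonormal
columns, and put
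\begin{equation}\label{E:W}
W=\Theta^TX\in\R^k .
\end{equation}

\begin{thm}\label{T:rank}
Suppose that $G$ is connected, fixes no nonzero vector, and that $\g$
is a direct sum of simple ideals of rank at least $r$. Let $X$ be
isotropic, log-concave and $G$-invariant. Then for every
$k\le r^{2/3}$ and every $W$ as in \eqref{E:W},
\[
d_2(W,Z)\le C\,\frac{k^{3/4}}{\sqrt r}
\qquad\text{and}\qquad
d_{TV}(W,Z)\le C\,\frac{k^{3/4}}{\sqrt r}\sqrt{\log(1+r)} .
\]
\end{thm}

Isotropy is only a normalization, since the covariance of an invariant
vector commutes with $G$. If $G$ has fixed vectors, the theorem
applies to all marginals orthogonal to them. It covers, for example,
the unit ball of any norm on $N\times N'$ matrices which is invariant
under left multiplication by $SO(N)$, the $L_p$ unit balls in spaces
of spherical harmonics of any positive degree on $S^{N-1}$, and the
body of separable quantum states on $\C^N\otimes\C^N$. In isotropic
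position, all their marginals of dimension $o(N^{2/3})$ are
asymptotically Gaussian in $d_2$.

Neither the rate nor the exponent $2/3$ can be improved.

\begin{prop}\label{T:sharp}
Let $X$ be uniform in the body of positive semidefinite $N\times N$
real matrices of trace $1$, centered and scaled to be isotropic. It
satisfies the hypotheses of Theorem \ref{T:rank} with
$r=\lfloor N/2\rfloor$ when $N\ge5$. For each $3\le k\le\binom N2$ it
has a $k$-dimensional marginal with
\[
d_2(W,Z)\ge c\,\frac{k^{3/4}}{\sqrt N}
\qquad\text{and}\qquad
d_{TV}(W,Z)\ge 2-\frac{CN}{k^{3/2}} .
\]
\end{prop}

Our second theorem applies to every compact group. Let $D(G)$ be the
least dimension of the orbit of a nonzero vector.

\begin{thm}\label{T:orbit}
Let $X$ be isotropic, log-concave and $G$-invariant, and let $D=D(G)$.
Then for every $k\le\sqrt D$ and every $W$ as in \eqref{E:W},
\[
d_2(W,Z)\le C\,\frac{k}{\sqrt D}
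\qquad\text{and}\qquad
d_{TV}(W,Z)\le C\,\frac{k}{\sqrt D}\sqrt{\log(1+D)} .
\]
\end{thm}

To state the last theorem, define
\[
\Delta(G)=\sup_{X,\theta}\ d_{TV}(\ip X\theta,Z),
\]
where $X$ runs over the isotropic log-concave $G$-invariant vectors
and $\theta$ over $S^{n-1}$. For a finite group, let $m(G)$ be the
least integer $m$ such that $G$ permutes some nonempty family of at
most $mn$ nonzero subspaces, each of dimension at most $m$. Thus
$m(G)=1$ for the group of the cube and $m(G)\le2$ for that of the
simplex.

\begin{thm}\label{T:class}
Let $G_j\subset O(n_j)$ be a sequence of irreducible groups.
\begin{enumerate}
\item If the $G_j$ are connected, then $\Delta(G_j)\to0$ if and only
if $\dim G_j\to\infty$.
\item If the $G_j$ are finite, then $\Delta(G_j)\to0$ if and only if
$m(G_j)\to\infty$.
\end{enumerate}
Both statements remain true if $\Delta$ is defined using only uniform
distributions on convex bodies.
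\end{thm}

So for a body with a finite irreducible symmetry group, a single
marginal which is far from Gaussian forces an exact algebraic
structure: the group must permute something like a system of
coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditional covariances and an abstract Gaussian
approximation theorem}\label{S:tools}

We use three known facts about an isotropic log-concave vector $X$ in
$\R^n$. The first is Letwin's inequality \cite{Letwin}, which extends
that of Chen and Klartag \cite{CK}: for every matrix $Q$,
\begin{equation}\label{E:quad}
\Var\ip{QX}{X}\le 8\|Q\|^2 .
\end{equation}
The second is the Kannan--Lov\'asz--Simonovits inequality
\cite{BKL,SZ,BK} (see \cite{Milman} for a short proof): for locally
Lipschitz $f$,
\begin{equation}\label{E:KLS}
\Var f(X)\le C\,\E|\nabla f(X)|^2 .
\end{equation}
It implies \eqref{E:quad} with another constant, which would serve
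equally well. The third is the smoothing estimate of Eldan and Klartag
(\cite[Section 5]{EK}, \cite[Proposition 3.1]{Meckes}): for $Z$
independent of $X$ and $t>0$,
\begin{equation}\label{E:smooth}
d_{TV}(X,X+tZ)\le Cnt .
\end{equation}

Our first tool says that conditioning on $k$ coordinates has a limited
effect on the covariance of the others, however many there are. Put
$\kappa(x)=x-1-\log x$.

\begin{prop}\label{T:cond}
If $(W,Y)\in\R^k\times\R^m$ is isotropic and log-concave, then
\[
\E\log\det\Cov(Y\mid W)\ge -Ck .
\]
\end{prop}

\begin{proof}
Suppose first that $k=1$. Let $p$ and $F$ be the density and
distribution function of $W$. Fix $s$ with
$u=\min\{F(s),1-F(s)\}>0$; replacing $W$ by $-W$ if necessary, assume
$u=F(s)$. Let $a$ and $A$ be the mean and covariance of $Y$ given
$W=s$.

Let $Q$ be positive semidefinite with $\|Q\|=1$, and put
$q=\ip{QY}{Y}-\tr Q$. A quadratic polynomial of a log-concave vector
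satisfies $\Prob[|q|>t(\E q^2)^{1/2}]\le Ce^{-c\sqrt t}$ \cite{CW}. By
\eqref{E:quad}, therefore,
\begin{equation}\label{E:tail}
\Prob[|q|>\tau]\le u/1000,\qquad\text{where } \tau=C\log^2(1/u)\ge1 .
\end{equation}
Since $q$ is convex in $Y$, the function
$\Psi(x,t)=p(x)\Prob[q\le t\mid W=x]$ is log-concave on $\R^2$. Since
$p\circ F^{-1}$ is concave and nonnegative, $p\ge p(s)/2$ on the two
intervals $I_-=\{u/2<F<u\}$ and $I_+=\{u<F<3u/2\}$, and
$p\le 3p(s)/2$ on $I_+$.

Call $x$ good if $\Prob[q\le\tau\mid W=x]\ge1/2$. By \eqref{E:tail},
$W$ is good except with probability at most $u/500$. So $I_-$ contains
good points, and the good points of $I_+$ have Lebesgue measure at
least $u/(4p(s))$. At all these points $\Psi(x,\tau)\ge p(s)/4$, and
hence $\Psi(s,\tau)\ge p(s)/4$. If we also had
$\Psi(s,-4\tau)\ge p(s)/4$, then
$\Psi(\frac{s+x}2,-\frac32\tau)\ge p(s)/4$ for all good $x\in I_+$.
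Integration would give $\Prob[q\le-\frac32\tau]\ge u/32$, contrary to
\eqref{E:tail}. We have shown that
\begin{equation}\label{E:quantiles}
\Prob[q\le\tau\mid W=s]\ge\tfrac14,\qquad
\Prob[q>-4\tau\mid W=s]\ge\tfrac34 .
\end{equation}

A log-concave density on $\R$ is at most the reciprocal of its
standard deviation. So the first inequality, for $Q$ of rank one,
gives $\|A\|_{\rm op}\le C\tau$, and then $|a|^2\le C\tau$ by
Chebyshev's inequality. For general $Q$, applying \eqref{E:quad} to
the conditional law bounds the conditional standard deviation of $q$
by
\[
\sqrt8\,\|A^{1/2}QA^{1/2}\|+2|A^{1/2}Qa|\le C\tau .
\]
By \eqref{E:quantiles}, the conditional mean
$\tr Q(A-I)+\ip{Qa}{a}$ of $q$ has absolute value at most $C\tau$. As
$Q$ was arbitrary, $\|A-I\|\le C\tau$.

For a unit vector $\theta$, the density of $(W,\ip Y\theta)$ is at
most $C$, so $\ip{A\theta}{\theta}\ge cp(s)^2$. Also
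$p(s)\ge u\max p\ge cu$, by the concavity of $p\circ F^{-1}$. Since
$\kappa(x)\le C(1+\log_+\frac1x)(x-1)^2$, we obtain
$\tr\kappa(A)\le C\log^5(1/u)$. Now take $s=W$, so that $u$ is uniform
on $(0,1/2)$. Since $\E\tr A=m-\E|a|^2$,
\[
-\E\log\det A=\E\tr\kappa(A)+\E|a|^2\le C .
\]

This settles $k=1$. By an affine change of variables, every
log-concave $(w,Y')$ with $w$ real satisfies
\[
\E\log\det\Cov(Y'\mid w)\ge\log\det\Cov(w,Y')-\log\Var w-C .
\]
Apply this conditionally on $W_1,\dots,W_{i-1}$, with $w=W_i$ and
$Y'=(W_{i+1},\dots,W_k,Y)$, and sum over $i$. The result follows
because $\E\log\Var(W_i\mid W_1,\dots,W_{i-1})\le0$ by Jensen's
inequality.
\end{proof}

For positive semidefinite matrices $P,P'$ let
\[
b(P,P')=\max_{(e_i)}\ \sum_i
 \Big(\sqrt{\ip{Pe_i}{e_i}}-\sqrt{\ip{P'e_i}{e_i}}\Big)^2 ,
\]
the maximum being over orthonormal bases. This is the squared Bures
distance. We need only the two inequalities
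\begin{equation}\label{E:Bures}
b(RR^T,R'R'^T)\le\|R-R'\|^2,\qquad
b(P,P')\le12\,b\big(\tfrac{P+P'}2,P'\big).
\end{equation}
The first is the triangle inequality, and the second follows from
$|\sqrt x-\sqrt y|\le(2+\sqrt2)\,|\sqrt{(x+y)/2}-\sqrt y|$.

Let $B$ be an $n\times l$ matrix of rank $l\ge1$. By a \emph{tangent
family} at $B$ we mean matrices $U_1,\dots,U_N$ in
$\g B=\{AB:A\in\g\}$, not all zero, with $B^TU_a=0$. To such a family
we attach the $l\times l$ matrices
\[
M=\sum_aU_a^TU_a,\qquad
\widehat M=\sum_a\E\big[U_a^TXX^TU_a\mid B^TX\big],
\]
so that $\E\widehat M=M$. Its \emph{discrepancy} is
$\E\,b(\widehat M,M)/\tr M$.

\begin{thm}\label{T:abstract}
Let $X$ be isotropic, log-concave and $G$-invariant. Suppose that for
$1\le l\le k$, every $n\times l$ matrix of rank $l$ has a tangent
family of discrepancy at most $\epsilon$, where $\epsilon>0$. Then
every $W$ as in \eqref{E:W} satisfies
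\[
d_2(W,Z)^2\le3\epsilon k
\qquad\text{and}\qquad
d_{TV}(W,Z)^2\le C\epsilon k\log(2+k/\epsilon).
\]
\end{thm}

The functional in the proof is one step of the scheme of Jordan,
Kinderlehrer and Otto \cite{JKO}. The comparison of second derivatives
is in the spirit of the doubling of variables for viscosity solutions.

\begin{proof}
For a matrix $B$ with $n$ rows let
\[
\Phi(B)=\inf\Big\{\Ent(V)+\tfrac12\E|B^T(X-V)|^2\Big\},
\]
the infimum being over all couplings of $X$ with a random vector $V$
in $\R^n$. We will show that for all $n\times k$ matrices $B$,
\begin{equation}\label{E:main}
\Phi(B)\le\epsilon\log\det(I+B^TB).
\end{equation}

Taking $V=X$ shows that $\Phi\le\Ent(X)<\infty$. We may thus restrict
the infimum to $\Ent(V)\le\Ent(X)$, which bounds $\E|V|^2$. It follows
that $\Phi$ is continuous and, by tightness and lower semicontinuity,
that the infimum is attained. Suppose \eqref{E:main} fails. Since
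$\Phi$ is bounded, the left side minus the right side has a positive
maximum at some $B\ne0$. Both sides depend only on $BB^T$, so we may
assume that $B$ is $n\times l$ of rank $l\le k$, and is a maximizer
among $n\times l$ matrices. Put $\Sigma=B^TB$.

\emph{Step 1: the optimal coupling.} Let $(X,V)$ be optimal for $B$,
and set
\[
T=B^TX,\qquad S=B^TV,\qquad\xi=T-S .
\]
By the chain rule for entropy, the density of $V$ with respect to the
Gaussian measure is a function of $B^Tv$. The law of $S$ minimizes the
sum of its relative entropy with respect to $N(0,\Sigma)$ and
$\frac12d_2(T,S)^2$. It is unique by strict convexity, and it has a
Lebesgue density $p$. The pair $(T,S)$ is an optimal transport plan.
By Brenier's theorem \cite{Villani} it is unique, and $S=\nabla f(T)$,
$T=\nabla f^*(S)$ for a pair of conjugate convex functions $f,f^*$.

Put $\chi(z)=f^*(z)-|z|^2/2$. Replace $S$ by $S+s\zeta(S)$, where
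$\zeta$ is a smooth compactly supported vector field, and
differentiate at $s=0$. This gives
$\E\operatorname{div}\zeta(S)=\E\ip{\Sigma^{-1}S-\xi}{\zeta(S)}$.
Hence $p\in W^{1,1}(\R^l)$ and $\nabla p=(\nabla\chi-\Sigma^{-1}z)p$.
So $p$ is a positive multiple of
$\exp(\chi(z)-\frac12\ip{\Sigma^{-1}z}{z})$ on the interior $\Omega$
of $\{f^*<\infty\}$, and it vanishes almost everywhere outside
$\Omega$. As $f^*$ has an affine minorant, $p$ is bounded away from
zero on bounded subsets of $\Omega$. A Sobolev function cannot jump in
this way, so $\Omega=\R^l$. Thus the density of $V$ with respect to
the Gaussian measure is proportional to $e^{\chi(B^Tv)}$.

Since $\xi$ is both a fixed function of $X$ and a fixed function of
$V$, the matrix $J=\E(X-V)\xi^T$ is the same for all optimal
couplings.

\emph{Step 2: the first variation.} We claim that
\begin{equation}\label{E:first}
J=2\epsilon B(I+\Sigma)^{-1}.
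\end{equation}
Fix an $n\times l$ matrix $R$, let $(X,V_s)$ be optimal for $B+sR$,
and put $J_s=\E(X-V_s)(X-V_s)^TB$. Using $V_s$ as a competitor for $B$
gives
\[
\Phi(B+sR)-\Phi(B)\ge s\ip R{J_s}.
\]
As $s\downarrow0$ these couplings form a minimizing family for $B$, so
a subsequence converges in law to an optimal coupling. Both terms in
$\Phi$ are lower semicontinuous, so each converges to its value at the
limit. Hence $|B^T(X-V_s)|^2$ is uniformly integrable along the
subsequence. As $X-V_s$ is bounded in $L_2$, we get $J_s\to J$. The
maximality of $B$ now yields
$\ip RJ\le2\epsilon\ip R{B(I+\Sigma)^{-1}}$ for every $R$, which is
\eqref{E:first}.

\emph{Step 3: the second variation along the orbit.} By Alexandrov's
theorem, $f$ and $f^*$ almost surely have second order expansions at
$T$ and $S$. Their Hessians are $H$ and $H^{-1}$, where $H$ is
positive definite and is a function of $T$, or equivalently of $S$.

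Let $U=AB$ with $A\in\g$ and $B^TU=0$. Put $B_s=e^{sA}B$, so that
\[
\frac{B_s-B}s\to U,\qquad\frac{B_s+B_{-s}-2B}{s^2}\to A^2B .
\]
The variable $f(T)$ is integrable, because $f(T)+f^*(S)=\ip TS$ and
both functions have affine minorants. Since $B_s^TX$ has the law of
$T$,
\[
\E\big[f(B_s^TX)-f(T)-\ip S{(B_s-B)^TX}\big]=-\E\ip S{(B_s-B)^TX}.
\]
The integrand on the left is nonnegative. Add the identities for
$\pm s$, divide by $s^2$ and use Fatou's lemma. Since $S=T-\xi$ and
$\E\ip T{(A^2B)^TX}=-\|U\|^2$, we obtain
\begin{equation}\label{E:Xside}
\E\ip{HU^TX}{U^TX}\le\|U\|^2+\E\ip\xi{(A^2B)^TX}.
\end{equation}

Next let $\delta=(B_s-B)^TV$, and write
\[
\beta=f^*(S+\delta)-f^*(S)-\ip T\delta\ge0,\qquad
\alpha=\chi(S+\delta)-\chi(S)=\beta+\ip\xi\delta-\tfrac12|\delta|^2 .
\]
The Gaussian measure is rotation invariant, so $\E e^\alpha=1$ by Step
1. Equivalently,
\[
\E\big[(e^\alpha-1-\alpha)+\beta\big]
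 =\tfrac12\E|\delta|^2-\E\ip\xi\delta .
\]
Again the integrand on the left is nonnegative, and we pass to the
limit as before. Since $B^TU=0$, the vector $U^TV$ is $N(0,U^TU)$ and
is independent of $S$, hence of $\xi$ and $H$. We obtain
\begin{equation}\label{E:Vside}
\E|U\xi|^2+\E\tr(H^{-1}U^TU)\le\|U\|^2-\E\ip\xi{(A^2B)^TV}.
\end{equation}

By \eqref{E:first}, the last terms of \eqref{E:Xside} and
\eqref{E:Vside} add up to
\[
\ip{A^2B}J=-2\epsilon\tr\big(U^TU(I+\Sigma)^{-1}\big).
\]
Also $\E\xi\xi^T=B^TJ$, so that
$\E|U\xi|^2=2\epsilon\tr(U^TU\Sigma(I+\Sigma)^{-1})$. The sum of
\eqref{E:Xside} and \eqref{E:Vside} is therefore
\[
\E\ip{HU^TX}{U^TX}+\E\tr(H^{-1}U^TU)\le(2-2\epsilon)\|U\|^2 .
\]
Sum this over a tangent family and condition on $T$:
\[
2\epsilon\tr M\le
\E\big[\tr\widehat M+\tr M-\tr H\widehat M-\tr H^{-1}M\big]
\le\E\,b(\widehat M,M).
\]
For the last inequality, work in an eigenbasis of $H$ and use
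$hx+y/h\ge2\sqrt{xy}$. So every tangent family at $B$ has discrepancy
at least $2\epsilon$. This contradiction proves \eqref{E:main}.

\emph{Step 4: conclusion.} Taking $B=\Theta/t$ in \eqref{E:main} gives
a random vector $W'=\Theta^TV$ with
\[
\Ent(W')+\frac{\E|W-W'|^2}{2t^2}\le\eta,\qquad
\eta=\epsilon k\log(1+t^{-2}).
\]
For $t=1$, Talagrand's inequality $d_2(W',Z)^2\le2\Ent(W')$
\cite{Villani} gives $d_2(W,Z)^2\le4\eta\le3\epsilon k$. For total
variation, add an independent $N(0,t^2I)$ vector to each of $W$, $W'$
and $Z$. By \eqref{E:smooth} and Pinsker's inequality,
\[
d_{TV}(W,Z)\le Ckt+\frac{\E|W-W'|}t+\sqrt{2\Ent(W')}
\le Ckt+2\sqrt{2\eta}.
\]
Now choose $t=\sqrt{\epsilon/k}$.
\end{proof}

The next two lemmas produce tangent families of small discrepancy. In
both, $B$ is $n\times l$ of rank $l\le k$.

\begin{lemma}\label{T:large}
If $\dim\g B\ge k^2$, then $B$ has a tangent family of discrepancy at
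most $16k/\dim\g B$.
\end{lemma}

\begin{proof}
For $U\in\g B$ the matrix $B^TU$ is antisymmetric. So the subspace of
$\g B$ on which it vanishes has dimension $N\ge\frac12\dim\g B$. Let
$(U_a)$ be an orthonormal basis of this subspace; then $\tr M=N$. Both
$M$ and $\widehat M$ vanish on $\ker M$, so we work on its orthogonal
complement. There let $(e_j)$ be an eigenbasis of $M$, with
eigenvalues $m_j>0$. Expanding in eigenbases of the two matrices and
using $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$,
\[
b(\widehat M,M)\le\|\widehat M^{1/2}-M^{1/2}\|^2
\le\sum_{i,j}\frac{(\widehat M-M)_{ij}^2}{m_j}.
\]
The entry $\widehat M_{ij}$ is a conditional expectation of the
quadratic form $\sum_a\ip{U_ae_i}X\ip{U_ae_j}X$. By \eqref{E:quad},
\[
\sum_i\Var\widehat M_{ij}
\le8\sum_i\Big\|\sum_aU_ae_i(U_ae_j)^T\Big\|^2
=8\sum_{a,a'}\ip{U_a}{U_{a'}}\ip{U_ae_j}{U_{a'}e_j}=8m_j .
\]
Thus $\E\,b(\widehat M,M)\le8k$.
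\end{proof}

\begin{lemma}\label{T:orth}
Let $U_1,\dots,U_N$ be a tangent family at $B$ such that
$U_a^TU_{a'}=0$ for $a\ne a'$ and $U_a^TU_a$ does not depend on $a$.
Then its discrepancy is at most $C\sqrt k/N$.
\end{lemma}

\begin{proof}
Write $U_a^TU_a=\sigma^2$ and normalize so that $\tr\sigma^2=1$. As
before we discard the kernel, and work in an eigenbasis $(e_i)$ of
$\sigma$ with eigenvalues $\sigma_1\ge\dots\ge\sigma_{l'}>0$. Put
$\sigma_{l'+1}=0$. The vectors $U_ae_i/\sigma_i$ are orthonormal and
orthogonal to the range of $B$. Let $Y_a\in\R^{l'}$ have coordinates
$\ip X{U_ae_i}/\sigma_i$, and let
\[
P=\frac1N\sum_a\E[Y_aY_a^T\mid B^TX].
\]
Then $\E P=I$, $M=N\sigma^2$ and $\widehat M=N\sigma P\sigma$. Write
$(P+I)/2=LL^T$, with $L$ lower triangular with positive diagonal. A
subscript $j$ on a matrix will denote its upper left $j\times j$
block. By \eqref{E:Bures} and summation by parts, the discrepancy is
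at most
\begin{equation}\label{E:Abel}
12\,\E\|\sigma(L-I)\|^2=12\sum_j(\sigma_j^2-\sigma_{j+1}^2)\,
\E\|L_j-I\|^2 .
\end{equation}
Now $L_jL_j^T=(P_j+I)/2$, and
$\tr\kappa(L_jL_j^T)-\|L_j-I\|^2=2\sum_{i\le j}\kappa(L_{ii})\ge0$.
Therefore
\[
\E\|L_j-I\|^2\le v_j,\qquad
v_j=\E\tr\kappa\big(\tfrac{P_j+I}2\big)=-\E\log\det\tfrac{P_j+I}2 .
\]

We bound $v_j$ in two ways. By \eqref{E:quad}, each entry of $P$ has
variance at most $8/N$. Since $\kappa(x)\le(x-1)^2$ for $x\ge1/2$,
this gives $v_j\le2j^2/N$. For the second bound, let $Y\in\R^{jN}$
list the first $j$ coordinates of all the $Y_a$. The function
$\log\det$ is concave and increasing, and the determinant of a
positive definite matrix is at most the product of the determinants of
its diagonal blocks. Together with Proposition \ref{T:cond} this gives
\[
v_j\le-\tfrac12\E\log\det P_j
\le-\frac1{2N}\E\log\det\Cov(Y\mid B^TX)\le\frac{Ck}N .
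\]
The geometric mean of the two bounds is $Cj\sqrt k/N$. Insert this in
\eqref{E:Abel} and use $\sum_jj(\sigma_j^2-\sigma_{j+1}^2)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:orbit}]
If $B\ne0$, then looking at one nonzero column shows that
$\dim\g B\ge D\ge k^2$. By Lemma \ref{T:large}, Theorem
\ref{T:abstract} applies with $\epsilon=16k/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
We may assume $r\ge10$, since $d_2(W,Z)^2\le2k$ and $d_{TV}\le2$. By
Theorem \ref{T:abstract}, it suffices to find a tangent family of
discrepancy at most $C\sqrt k/r$ at each $n\times l$ matrix $B$ of
rank $l\le k$. Note that $k^2\le r\sqrt k\le r^{4/3}$. If
$\dim\g B\ge r\sqrt k$, Lemma \ref{T:large} provides the family.

Suppose that $\dim\g B<r\sqrt k$. As there are no fixed vectors, some
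simple ideal $\s$ of $\g$ has $\s B\ne0$. Let $\rho\ge r$ be its rank
and let $\h=\{A\in\s:AB=0\}$, a proper subalgebra. A compact simple
Lie algebra of rank $j$ has dimension between $j^2$ and $4j^2$. Hence
\[
\dim\h\ge\rho^2-\rho^{4/3}\ge\rho^2/2 .
\]
The algebra $\h$ is the sum of its center and of simple ideals, with
total rank at most $\rho$. If $\h_1$ is a simple ideal of largest rank
$\rho_1$, then $\dim\h\le\rho+4\rho\rho_1$. So $\rho_1\ge\rho/10$.

The algebra $\h_1$ acts on $\s B$ by left multiplication, which is
skew-adjoint for the Hilbert--Schmidt inner product. Since
$A'AB=[A',A]B$ for $A'\in\h_1$, this module is isomorphic to the
orthogonal complement of $\h$ in $\s$. The action is nontrivial, for
otherwise $\h_1$ would be a proper ideal of $\s$. Let
$\mathcal N\subset\s B$ be a nontrivial irreducible submodule. Then
$\h_1$ embeds in $\mathfrak{so}(\mathcal N)$, so
$\dim\mathcal N\ge2\rho_1\ge r/5$. Moreover $\mathcal N$ is spanned by
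$\h_1\mathcal N$, and $B^TA'=0$ for $A'\in\h_1$. Thus $B^TU=0$ for all
$U\in\mathcal N$.

By Schur's lemma, the commutant $\mathbb D$ of $\h_1$ on $\mathcal N$
has dimension at most $4$. It is closed under transposition, and its
symmetric elements are scalars. Choose unit vectors
$U_1,\dots,U_N\in\mathcal N$ successively, each orthogonal to
$\mathbb DU_{a'}$ for all earlier $a'$. We can reach $N\ge r/20$. For
$x,y\in\R^l$, the bilinear form $(U,U')\mapsto\ip{Ux}{U'y}$ on
$\mathcal N$ is $\h_1$-invariant, so it equals $\ip U{JU'}$ for some
$J\in\mathbb D$. It therefore vanishes at $(U_a,U_{a'})$ when
$a\ne a'$, and at $(U_a,U_a)$ it equals the scalar $(J+J^T)/2$, which
does not depend on $a$. Lemma \ref{T:orth} completes the proof.
\end{proof}

The lower bound uses the statistic with which Wishart and Gaussian
matrices are distinguished in \cite{BDER}.

\begin{proof}[Proof of Proposition \ref{T:sharp}]
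Conjugation by $SO(N)$ preserves the body and is irreducible on the
traceless symmetric matrices. So a dilate of the centered body is
isotropic, and the hypotheses of Theorem \ref{T:rank} hold.

Let $S$ be the Gram matrix of $N$ independent standard Gaussian
vectors in $\R^{m}$, $m=N+1$. Its density is proportional to
$e^{-\tr S/2}$ on the positive definite cone. Hence $S/\tr S$ is
uniform in the body and independent of the $\chi^2$ variable
$\tau=\tr S$. Let $p$ be largest with $\binom p2\le k$. Enlarging a
marginal can only increase both distances, so it suffices to consider
\[
W_{ij}=\frac{(\E\tau^2)^{1/2}}{\tau}\,\frac{S_{ij}}{\sqrt m},
\qquad1\le i<j\le p .
\]
Regard $W$ and $Z$ as symmetric $p\times p$ matrices with zero
diagonal. The product of the $S_{ij}$ around a cycle of length $3$ or
$4$ has mean $m$, and the $L_2$, $L_3$ and $L_4$ norms of $\tau$ are
comparable. It follows that
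\[
\E\tr W^3\ge cp^3/\sqrt N,\qquad\E\tr Z^3=0,\qquad
\E\tr W^4+\E\tr Z^4\le Cp^3 .
\]
Since $\tr W^3-\tr Z^3=\tr\big((W-Z)(W^2+WZ+Z^2)\big)$, the
Cauchy--Schwarz inequality gives
$cp^3/\sqrt N\le Cp^{3/2}d_2(W,Z)$, which is the first claim. By
\eqref{E:KLS}, both $\tr W^3$ and $\tr Z^3$ have variance at most
$Cp^3$. Chebyshev's inequality gives the second claim.
\end{proof}

For Theorem \ref{T:class} we need a way to construct invariant bodies
with a non-Gaussian marginal.

\begin{lemma}\label{T:build}
Let $G$ be irreducible and $m\ge1$. Let $T$ be a $G$-invariant subset
of the unit ball which contains a vector of norm at least $1/2$.
Suppose that $T$ has a $\delta$-net of at most $n(2/\delta)^m$ points
for all $0<\delta\le1/2$. Then some isotropic $G$-invariant convex
body has a $1$-dimensional marginal with $d_{TV}(W,Z)\ge c(m)>0$.
\end{lemma}

\begin{proof}
Let $K=\{x:|\ip xt|\le1\text{ for all }t\in T\}$. By irreducibility
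$K$ is bounded and has scalar covariance. For $j\ge1$ let $T_j$ be a
$2^{-j}$-net as in the hypothesis, and let $T_0=\{0\}$. For $t\in T_j$
choose $t'\in T_{j-1}$ with $|t-t'|\le2^{1-j}$, and consider the slab
\[
|\ip x{t-t'}|\le2^{2-j}\sqrt{m(j+1)} .
\]
Its Gaussian measure is at least $1-e^{-2m(j+1)}$. By \v Sid\'ak's
lemma \cite{Sidak}, the Gaussian measure of the intersection of all
these slabs is at least the product of their measures, which is at
least $e^{-n}$. The intersection lies in $C\sqrt m\,K$, by chaining.
Thus $\operatorname{vol}(K)^{1/n}\ge c/\sqrt m$. Comparison with a
ball of the same volume shows that the covariance of $K$ is at least
$(c/m)I$. After scaling $K$ to be isotropic, its marginal along a
vector of $T$ of norm at least $1/2$ is supported in
$[-C\sqrt m,C\sqrt m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}(1)]
Let $G$ be connected and irreducible. Each nonzero orbit spans $\R^n$,
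so it is a connected Riemannian manifold on which $G$ acts faithfully
by isometries. Hence $\dim G\le D(D+1)/2$, where $D=D(G)$. By Theorem
\ref{T:orbit}, $\Delta(G)\to0$ as $\dim G\to\infty$.

Conversely, let $d=\dim G$. Let $v$ be a unit highest weight vector of
a complex irreducible constituent $V_\lambda$ of $\C^n$. The vector
$v^{\otimes j}$ generates $V_{j\lambda}$. By Schur orthogonality and
Weyl's dimension formula,
\[
\int|\ip{gv}v|^{2j}\,d\nu=\frac1{\dim V_{j\lambda}}
\ge\frac{j^{-d}}{\dim V_\lambda},
\]
with equality for $j=1$. Consequently
\[
\nu\big\{g:|\ip{gv}v|^2\ge1-\delta^2\big\}
\ge\frac{j^{-d}-e^{-(j-1)\delta^2}}{\dim V_\lambda}.
\]
For $j=\lceil Cd^2\delta^{-4}\rceil$ this is at least
$(\delta/2)^{C(d)}/n$. By the usual packing argument, the set of all
vectors $e^{i\alpha}gv$ has $\delta$-nets of at most
$n(2/\delta)^{C'(d)}$ points. Lemma \ref{T:build}, applied to the set
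of their real parts, gives $\Delta(G)\ge c(d)$.
\end{proof}

The finite case uses three results about finite groups. A
\emph{$K$-approximate group} is a symmetric set $A$, containing the
identity, such that $A^2$ is covered by $K$ left translates of $A$. In
particular $|A^5|\le K^4|A|$.
\begin{enumerate}
\item[(a)] If $s_1s_2=s_3s_4$ has at least $|S|^3/K$ solutions in a
set $S$, then there are an $O_K(1)$-approximate group $A$ with
$|A|=O_K(|S|)$ and an element $x$ with $|S\cap xA|\ge c(K)|S|$. This
is Tao's noncommutative Balog--Szemer\'edi--Gowers theorem
\cite[Section 5]{Tao}.
\item[(b)] A $K$-approximate group $A$ is covered by $O_K(1)$ left
cosets of a subgroup $\Gamma$ which has a normal subgroup
$\Lambda\subset A^4$ with $\Gamma/\Lambda$ nilpotent. This is due to
Breuillard, Green and Tao \cite[Theorem 1.6]{BGT}.
\item[(c)] If $\Gamma/\Lambda$ is nilpotent, then every complex
irreducible representation of $\Gamma$ is induced from a
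representation of some subgroup $\Gamma_1\supset\Lambda$ which remains
irreducible on $\Lambda$ \cite[Theorem 6.22]{Isaacs}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:class}(2)]
Apply Lemma \ref{T:build} to the union of the unit spheres of the
subspaces in the definition of $m(G)$. This bounds $\Delta(G)$ from
below in terms of $m(G)$. For the converse, suppose that
$W=\ip X\theta$ has $d_{TV}(W,Z)\ge\delta$. We must bound $m(G)$ in
terms of $\delta$. Below, $\lesssim$ and $\gtrsim$ hide constants
depending only on $\delta$.

Put $\phi(g)=\ip{g\theta}\theta$. Irreducibility gives
$\int\phi^2\,d\nu=1/n$. We first show that
\begin{equation}\label{E:third}
d_1(W,Z)^2\le Cn\int|\phi|^3\,d\nu .
\end{equation}
By Stein's equation \cite{Stein}, it suffices to bound
$\E[Wh(W)-h'(W)]$ for smooth $h$ with $|h''|\le2$. Subtracting an
affine function from $h$ does not change this quantity, so assume
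$\E h(W)=\E h'(W)=0$. The vector field
$F(x)=\int h(\ip x{g\theta})\,g\theta\,d\nu$ then satisfies
\[
\E F(X)=0,\qquad\E\nabla F(X)=0,\qquad\E\ip{F(X)}X=\E Wh(W).
\]
Two applications of \eqref{E:KLS}, coordinate by coordinate, give
\[
\E|F(X)|^2\le C\,\E\|\nabla^2F(X)\|^2\le4C\int|\phi|^3\,d\nu ,
\]
and \eqref{E:third} follows from $\E|X|^2=n$.

By \eqref{E:smooth}, $d_{TV}(W,Z)\le Ct+d_1(W,Z)/t$ for all $t>0$. So
\eqref{E:third} yields $\int|\phi|^3\,d\nu\ge2\eta/n$ for some
$\eta>0$ depending only on $\delta$. The symmetric set
$S=\{|\phi|\ge\eta\}$ then satisfies
\[
\frac\eta n\le\int_S\phi^2\,d\nu\le\nu(S)\le\frac1{\eta^2n}.
\]
Let $\psi=\phi1_S$. Testing on $\theta$ shows that the symmetric
operator $\int\psi(g)g\,d\nu$ has norm at least $\eta/n$. Every
complex irreducible constituent of $\C^n$ has dimension at least
$n/2$, so Plancherel's theorem gives
\[
\|1_S*1_S\|_{L_2(\nu)}^2\ge\|\psi*\psi\|_{L_2(\nu)}^2
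\ge\frac n2\Big(\frac\eta n\Big)^4\gtrsim\nu(S)^3 .
\]
Thus (a) applies to $S$, and then (b) applies to $A$. For some coset
$y\Gamma$, the set $S'=S\cap xA\cap y\Gamma$ satisfies
\begin{equation}\label{E:Sprime}
\int_{S'}\phi^2\,d\nu\gtrsim\frac1n,\qquad
\nu(S'\Lambda)\le\nu(A^5)\lesssim\frac1n .
\end{equation}

Let $m$ be large in terms of $\delta$. We claim that $\C^n$ has a
$\Gamma$-irreducible subspace of dimension at most $mn\,\nu(\Gamma)$
whose $\Lambda$-irreducible constituents have dimension at most $m$.
Suppose not. By Clifford's theorem, the $\Lambda$-constituents of a
$\Gamma$-irreducible space all have the same dimension. So there is an
orthogonal $\Gamma$-invariant decomposition $\C^n=V_1\oplus V_2$ in
which all $\Gamma$-constituents of $V_1$ have dimension greater than
$mn\,\nu(\Gamma)$, and all $\Lambda$-constituents of $V_2$ have
dimension greater than $m$. Write $\theta=\theta_1+\theta_2$
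accordingly.

If $|u|,|w|\le1$ and $u$ lies in an invariant subspace whose
constituents have dimension at least $j$, then the group average of
$|\ip{gu}w|^2$ is at most $1/j$. Indeed, the average of $gu(gu)^*$ has
trace at most $1$, and its nonzero eigenvalues have multiplicity at
least $j$. Apply this on $y\Gamma$ and on each left $\Lambda$-coset in
$S'\Lambda$:
\[
\int_{S'}\phi^2\,d\nu
\le2\int_{y\Gamma}|\ip{g\theta_1}\theta|^2\,d\nu
+2\int_{S'\Lambda}|\ip{g\theta_2}\theta|^2\,d\nu
\lesssim\frac1{mn}.
\]
For large $m$ this contradicts \eqref{E:Sprime}, and the claim
follows.

By (c), the subspace just found is induced from a
$\Gamma_1$-invariant subspace of dimension at most $m$. Its dimension
is at least $[\Gamma:\Gamma_1]$, so
$[G:\Gamma_1]=[\Gamma:\Gamma_1]/\nu(\Gamma)\le mn$. Taking real and
imaginary parts gives a nonzero $\Gamma_1$-invariant subspace of
$\R^n$ of dimension at most $2m$. It has at most $mn$ images under
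$G$, so $m(G)\le2m$.
\end{proof}

\medskip

We end with the limits of these arguments. The logarithm in the total
variation bounds comes from the penalty in \eqref{E:main}, and we do
not know whether it is needed. The body in Proposition \ref{T:sharp}
is not centrally symmetric, and the obstruction there is a third
moment. For centrally symmetric bodies, Theorem \ref{T:rank} and the
Euclidean ball place the critical exponent for total variation between
$2/3$ and $1$; we have not determined it. Finally, Theorem
\ref{T:class}(2) comes with no rate, because the constants in (b) are
not explicit, and the theorem does not cover groups which are neither
finite nor connected.

\end{document}
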